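\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newcommand{\IR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\Z}{\mathcal Z}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hs}{\dot H^{s,q}_w}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{\bf\large Fractional Domains of the Stokes Operator on Exterior Domains:\\
A Complete Description in Homogeneous Weighted Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $A$ be the Stokes operator on a smooth exterior domain of $\IR^n$, $n\ge2$, acting in $L^q$, $1<q<\infty$, with a Muckenhoupt weight comparable to a constant near the obstacle. We determine the homogeneous domain of $A^\theta$ for all $0<\theta\le1$, with no restriction relating $\theta$, $q$, $n$ and the weight. The norm $\|A^\theta u\|$ is equivalent to the $\ell^q$ sum, over dyadic annuli, of the $H^{2\theta,q}$ distances from $u$ to the stationary Stokes flows of at most linear growth. For the weights $\langle x\rangle^{\ell q}$ one stationary flow serves for all annuli, and we find the smallest space from which it can be taken. In particular, $A^\theta$ and the corresponding power of the Dirichlet Laplacian define equivalent norms exactly when $2\theta<\ell+\frac nq$, or when $n=2$ and equality holds. For general weights we characterize the boundedness of the fractional Riesz transforms and show that the reverse inequality can fail.
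\end{abstract}

\section{Introduction}

With the Helmholtz projection $\PP$ and the Stokes operator $A=-\PP\Delta$, the Navier--Stokes system with no-slip condition on a domain $\Omega\subset\IR^n$ takes the form
$$u_t+Au=-\PP(u\cdot\nabla u),\qquad u(0)=u_0 .$$
Semigroup theory provides the bounds $\|A^\theta e^{-tA}\|\le Ct^{-\theta}$, whereas the nonlinear term is estimated in Sobolev norms. To combine the two, one has to know how $\|A^\theta u\|$ is related to the derivatives of $u$ of order $2\theta$. For smooth bounded domains Giga \cite{Gi} proved that $\D(A^\theta)$ is the solenoidal part of $\D((-\Delta_D)^\theta)$, where $\Delta_D$ is the Dirichlet Laplacian. On an exterior domain $0$ belongs to the spectrum, and estimates that are global in time involve $\|A^\theta u\|$ without the term $\|u\|$. The relevant space is then $\widehat\D(A^\theta)$, the completion of $\D(A^\theta)$ in this norm.

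The earlier descriptions of $\widehat\D(A^\theta)$ restrict the exponents. Without weights, $\|Au\|_q$ is equivalent to $\|\nabla^2u\|_q$ for $q<\frac n2$, see Giga and Sohr \cite{GS}, and $\|A^{1/2}u\|_q$ is equivalent to $\|\nabla u\|_q$ for $q<n$, see Borchers and Miyakawa \cite{BM}. We refer to \cite{KO} for the plane and to \cite{MS} for the failure of such estimates at larger $q$. For $\theta=1$ the remaining exponents are covered by the theory of the stationary problem, which gives estimates modulo its null space \cite[Section V.4]{Ga}. Farwig and Tsuda \cite{FT} considered $n\ge3$ and the weights $\langle x\rangle^{\ell q}$, $-\frac nq<\ell<\frac n{q'}$. They proved that $A$ has a bounded $\mathscr H^\infty$-calculus, and they identified $\widehat\D(A^\theta)$ when $\theta\le\frac12$ and $2\theta<\ell+\frac nq$. They also explained why Giga's retraction $A^{-1}\PP(-\Delta)$ cannot be used in the homogeneous setting. We know of no description for $0<\theta<1$ once $2\theta>\ell+\frac nq$, even if $\ell=0$.

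More is known for the unweighted scalar operator $-\Delta_D$. Killip, Visan and Zhang \cite{KVZ} found the sharp range for the equivalence of fractional norms outside a convex obstacle; see \cite{JSYZ} for other obstacles. Outside this range, and for $\theta=\frac12$, Hassell and Sikora \cite{HS}, Jiang and Lin \cite{JL} and Jiang and Yang \cite{JY} traced the failure to a harmonic function vanishing on the boundary, and \cite{JL,JY} obtained estimates modulo this function.

Our aim is to determine $\widehat\D(A^\theta)$ for all $0<\theta\le1$, $1<q<\infty$ and $n\ge2$. Throughout, $\Omega$ is an exterior domain of class $C^\infty$ whose nonempty complement lies in the ball $B_1$. The weight $w$ belongs to the Muckenhoupt class $\mathscr A_q(\IR^n)$ and is comparable to $1$ on $B_{32}$. We write $\|f\|=(\int|f|^qw)^{1/q}$, and $A$ is the Stokes operator on $L^q_{\sigma,w}(\Omega)$.

By a \emph{profile} we mean a solution of
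\begin{equation}\label{profile}
-\Delta U+\nabla P=0,\quad \dv U=0\ \text{ in }\Omega,\qquad U|_{\partial\Omega}=0,\qquad U=O(|x|).
\end{equation}
If $\Gamma$ is the fundamental tensor of the Stokes system, then
$$U=a+Mx+\Gamma(x)F+O(|x|^{1-n})\qquad\text{as }|x|\to\infty .$$
The vector $F$ and the trace-free matrix $M$ can be prescribed freely, and they determine $U$. So the profiles form a space $\U$ of dimension $n^2+n-1$. Let $\U_0$ be the $n$-dimensional subspace on which $M=0$.

Put $s=2\theta$. For $0<s\le1$ we extend fields on $\Omega$ by zero and set $\Omega^s=\IR^n$. For $1<s\le2$ we set $\Omega^s=\Omega$. Let
$$D_0=\Omega^s\cap B_8,\qquad D_j=\{2^j<|x|<2^{j+3}\},\quad j\ge1,$$
and define the scaled Bessel potential norms
$$\|g\|_{s,j}=\inf\big\{\|(4^{-j}-\Delta)^{s/2}G\|_{L^q_w(\IR^n)}:\ G=g\text{ on }D_j\big\}.$$
Let $\Z^s$ consist of the fields $u$ on $\Omega$ such that all $\|u\|_{s,j}$ are finite, the extension of $u$ by zero is solenoidal, and $u|_{\partial\Omega}=0$ if $s>1$. For $u\in\Z^s$ put
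$$e_j(u)=\min_{U\in\U}\|u-U\|_{s,j},\qquad N_s(u)=\Big(\sum_{j\ge0}e_j(u)^q\Big)^{1/q}.$$

\begin{thm}\label{main}
Let $0<s\le2$. Then $\D(A^{s/2})=\{u\in\Z^s\cap L^q_w(\Omega):N_s(u)<\infty\}$, and on this space
$$\|A^{s/2}u\|\simeq N_s(u).$$
The homogeneous domain is
$$\widehat\D(A^{s/2})=\{u\in\Z^s:\ N_s(u)<\infty\}\,/\,\U .$$
\end{thm}

Thus the profiles take over the role of polynomials, and a different profile may be subtracted at each scale. For power weights a single profile suffices. Let $\|\cdot\|_{\Hs}$ denote the homogeneous Sobolev seminorm on $\Omega^s$, see Subsect.~\ref{S21}. For $s=1,2$ it is equivalent to $\|\nabla^s\cdot\|$.

\begin{thm}\label{power}
Let $w=\langle x\rangle^{\ell q}$, where $\beta:=\ell+\frac nq\in(0,n)$, and let $0<s\le2$. Put
$$\V=\begin{cases}\{0\}&\text{if }s<\beta,\text{ or if }n=2\text{ and }s=\beta,\\
\U&\text{if }s\ge\beta+1,\\
\U_0&\text{otherwise.}\end{cases}$$
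Then
\begin{equation}\label{quot}
\|A^{s/2}u\|\simeq\inf_{U\in\V}\|u-U\|_{\Hs},\qquad u\in\D(A^{s/2}).
\end{equation}
Every subspace of $\U$ that can replace $\V$ in \eqref{quot} contains $\V$.
\end{thm}

This decides when Giga's theorem has a homogeneous counterpart.

\begin{cor}\label{giga}
In the setting of Theorem \ref{power}, the norms $\|A^{s/2}u\|$ and $\|(-\Delta_D)^{s/2}u\|$ are equivalent on $\D(A^{s/2})$ if and only if $\V=\{0\}$. If $s<\beta$, then $\widehat\D(A^{s/2})$ consists of those fields in $\widehat\D((-\Delta_D)^{s/2})$ whose extension by zero is solenoidal.
\end{cor}

For a general weight put
$$V_j=w(B_{2^j})^{1/q},\qquad W_j=2^{-js}V_j,\qquad
h_j=\begin{cases}1,&n\ge3,\\1+j,&n=2.\end{cases}$$

\begin{thm}\label{riesz}
Let $0<s\le2$. The inequality $\|u\|_{\Hs}\le C\|A^{s/2}u\|$ holds on $\D(A^{s/2})$ if and only if
\begin{equation}\label{cond}
\sup_{m\ge0}\Big(\sum_{k\le m}\big(2^{k(2-n)}W_k\big)^q\Big)^{1/q}\Big(\sum_{j\ge m}(h_jW_j)^{-q'}\Big)^{1/q'}<\infty .
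\end{equation}
\end{thm}

The reverse inequality $\|A^{s/2}u\|\le C\|u\|_{\Hs}$ holds for all power weights by Theorem \ref{power}. It fails for some radial Muckenhoupt weights, even if $s=1$ and $q=2$; see Proposition \ref{example}. So the dependence of the profile on the scale in Theorem \ref{main} cannot be removed.

The main step is the construction of one retraction, independent of $q$, $w$ and $s$, onto $L^q_{\sigma,w}(\Omega)$ from a sequence space on which fractional powers are known. Its coretraction subtracts the best fitting profile on each annulus. The retraction restores the differences of consecutive profiles, each cut off at its own scale. Since profiles solve \eqref{profile}, the Stokes operator sees such a term only where it is cut off. For this reason no Hardy inequality, and hence no condition on the exponents, is needed. Measuring smoothness by local distances to polynomials goes back to Campanato, cf.\ \cite{Do} for potential spaces. Replacing the polynomials by solutions of the equation is an idea of Avellaneda and Lin \cite{AL}.

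Sect.~2 collects the facts on weights, cut-off operators, Stokes operators and profiles that we use. Subsect.~\ref{S31} treats the endpoint $s=2$, and Subsect.~\ref{S32} supplies the $\mathscr H^\infty$-calculus in the generality needed. Theorem \ref{main} is proved in Subsect.~\ref{S33} and the other results in Subsect.~\ref{S34}. Applications to the instationary system follow in Subsect.~\ref{S35}.

\section{Preliminaries}

\subsection{Weights, function spaces and interpolation}\label{S21}

Constants in $\lesssim$ and $\simeq$ may depend on $\Omega,q,w,s$, but not on the indices of the annuli. We write $\Omega_\rho=\Omega\cap B_\rho$, and $\av_Eg$ for the mean value of $|g|$ over $E$. Let $w'=w^{1-q'}$, let $\|\cdot\|'$ be the norm of $L^{q'}_{w'}$, and let $V_j'=w'(B_{2^j})^{1/q'}$. By the Muckenhoupt condition and reverse doubling \cite{Gr}, there is $\kappa>0$ such that
\begin{equation}\label{Aq}
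V_jV_j'\simeq2^{jn},\qquad V_{j+1}\simeq V_j,\qquad \frac{V_k}{V_j}+\frac{V_k'}{V_j'}\lesssim2^{-\kappa(j-k)}\quad(k\le j).
\end{equation}
Hence $\langle x\rangle^{-n}\in L^q_w$, and $L^q_w$ contains no nonzero polynomial. By \emph{geometric summation} we mean the boundedness on $\ell^q$ of convolution with $(2^{-\gamma|j|})_j$, $\gamma>0$. H\"older's inequality and geometric summation give
\begin{equation}\label{avg}
\av_{D_j}g\lesssim V_j^{-1}\|g\|_{L^q_w(D_j)},\qquad
\Big\|\sum_ja_j\mathbf 1_{B_{2^{j+2}}}\Big\|\lesssim\|(V_ja_j)\|_{\ell^q}.
\end{equation}

We use the weighted Calder\'on--Zygmund and Mikhlin theorems \cite{Gr,KW} and the weighted Poincar\'e and extension theorems \cite{Ch}. Their constants are uniform under dilations, since the $\mathscr A_q$ constant is dilation invariant. In particular, $-\Delta$ and $4^{-j}-\Delta$ have a bounded $\mathscr H^\infty$-calculus on $L^q_w(\IR^n)$, uniformly in $j$. Moreover,
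\begin{equation}\label{local}
W_j\av_{D_j}g\lesssim\|g\|_{s,j}\lesssim W_j\max_{m\le2}\,\sup_{D_j}2^{jm}|\nabla^mg| .
\end{equation}
If $s\le1$, only $m\le1$ is needed on the right.

The next lemma is the Heinz--Kato inequality for operators with bounded imaginary powers ($BIP$). It follows from the description of their fractional domains as complex interpolation spaces, see \cite[Theorem 2.5]{DHP} and \cite[Proposition 2.2]{KKW}.

\begin{lem}\label{HK}
Let $L_1,L_2$ be injective sectorial operators with $BIP$ on reflexive spaces $Y_1,Y_2$. Let $T:Y_1\to Y_2$ be bounded, map $\D(L_1)$ into $\D(L_2)$, and satisfy $\|L_2Ty\|\le C\|L_1y\|$. Then, for $0<\theta<1$, $T$ maps $\D(L_1^\theta)$ into $\D(L_2^\theta)$ and $\|L_2^\theta Ty\|\le C'\|L_1^\theta y\|$.
\end{lem}

Fix $\chi\in C_0^\infty(B_4)$ with $\chi=1$ near $\overline{B_3}$, and put
$$\chi_j=\chi(2^{-j}\cdot),\qquad \phi_0=\chi_0,\quad\phi_j=\chi_j-\chi_{j-1}\ \ (j\ge1),\qquad S_j=\{3\cdot2^j<|x|<4\cdot2^j\}.$$
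Then $\nabla\chi_j$ is supported in $S_j$, and $S_j\subset D_j\cap D_{j+1}$ for $j\ge0$.

Let $\mathcal P_s$ be the space of polynomial fields of degree less than $s$. We define $\|g\|_{\Hs}$ as the infimum of $\liminf_k\|(-\Delta)^{s/2}G_k\|$ over all sequences $G_k\in H^{s,q}_w(\IR^n)$ and $\pi_k\in\mathcal P_s$ such that $G_k+\pi_k\to g$ in $L^1(D_j)$ for every $j$. This definition allows $g$ to grow at infinity. Put
$$\eps_j(g)=\min_{\pi\in\mathcal P_s}\|g-\pi\|_{s,j}.$$

\begin{lem}\label{dyadic}
We have $\|g\|_{\Hs}\simeq\|(\eps_j(g))\|_{\ell^q}$. If $g\in L^q_w$, both sides are equivalent to the infimum of $\|(-\Delta)^{s/2}G\|$ over all $G\in H^{s,q}_w(\IR^n)$ with $G=g$ on $\Omega^s$. If $s=1$ or $s=2$, they are equivalent to $\|\nabla^sg\|_{L^q_w(\Omega^s)}$.
\end{lem}

\begin{proof}
Let $p_j$ be the $L^2(S_j)$-orthogonal projection onto the affine fields. Let $\eta_j$ be dilated cut-off functions with boundedly overlapping supports and $\eta_j=1$ on $D_j$. By \eqref{avg} and Poincar\'e's inequality, Lemma \ref{HK} applies to $G\mapsto(\eta_j(G-p_jG))_j$, with $L_1=-\Delta$ and $L_2=(4^{-j}-\Delta)_j$ on $\ell^q(L^q_w)$. So $\alpha_j=\|G-p_jG\|_{s,j}$ satisfies $\|(\alpha_j)\|_{\ell^q}\lesssim\|(-\Delta)^{s/2}G\|$.

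If $s\le1$, we must also remove the slopes $M_j=\nabla p_jG$. They tend to zero, and $2^jW_j|M_j-M_{j+1}|\lesssim\alpha_j+\alpha_{j+1}$. Since $2^jW_j$ grows geometrically, $\|(2^jW_j|M_j|)\|_{\ell^q}\lesssim\|(\alpha_j)\|_{\ell^q}$. In both cases $\|(\eps_j(G))\|_{\ell^q}\lesssim\|(-\Delta)^{s/2}G\|$. Each $\eps_j$ is invariant under $\mathcal P_s$ and, by reflexivity, lower semicontinuous on $L^1(D_j)$. This proves one inequality.

For the other, consider the map
$$\big((G^j),(\pi^j)\big)\mapsto\sum_j\phi_jG^j+\sum_j\chi_j\pi^j .$$
Here $(G^j)\in\ell^q(L^q_w)$, and the $\pi^j$ are affine fields, normed by $\|(V_j\av_{S_j}\pi^j)\|_{\ell^q}$. The map is bounded into $L^q_w$ by \eqref{avg}. Since $\Delta(\chi_j\pi^j)$ is supported in $S_j$, Lemma \ref{HK} applies with $L_1=\big((4^{-j}-\Delta)_j,(4^{-j})_j\big)$ and $L_2=-\Delta$.

Let $\pi_j$ be the $L^2(S_j)$-projection of $g$ onto $\mathcal P_s$. By \eqref{local}, $\|g-\pi_j\|_{s,j}\simeq\eps_j(g)$. For $j\le k$ let $G^j$ be an almost optimal extension of $(g-\pi_j)|_{D_j}$, for $j<k$ let $\pi^j=\pi_j-\pi_{j+1}$, and let all other entries vanish. The image $G_k$ equals $\chi_k(g-\pi_k)$ on $\Omega^s$, and $\|(-\Delta)^{s/2}G_k\|\lesssim\|(\eps_j(g))\|_{\ell^q}$. This proves the equivalence. If $g\in L^q_w$, then $\|\chi_k\pi_k\|\to0$, so $G_k$ converges in $L^q_w$ to an extension of $g$. Finally, for $s=1,2$ the Poincar\'e and extension theorems give $\eps_j(g)\simeq\|\nabla^sg\|_{L^q_w(D_j)}$.
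\end{proof}

\subsection{Solenoidal cut-off operators}

Let $\mathbb B_j$, $j\ge-1$, be the dilates to $S_j$ of a Bogovski\u\i{} operator on $S_0$. We apply it to functions of arbitrary mean after subtracting a multiple of a fixed test function. It preserves $C_0^\infty(S_j)$ and gains one derivative in weighted Sobolev spaces with zero boundary values \cite{Ga,Sch}. Put
$$\sigma_jg=\chi_jg-\mathbb B_j(g\cdot\nabla\chi_j).$$
Then $\sigma_jg=g$ on $B_{3\cdot2^j}$ and $\sigma_jg=0$ outside $B_{4\cdot2^j}$. On $S_j$ it depends only on $g|_{S_j}$. If $g$ is solenoidal with zero flux through $S_j$, then $\sigma_jg$ is solenoidal. By Lemma \ref{HK}, both $\sigma_j$ and multiplication by $\phi_j$ are uniformly bounded in the norms $\|(4^{-k}-\Delta)^{s/2}\cdot\|$ with $|k-j|\le4$ and $0\le s\le2$. These norms are uniformly equivalent to each other. We set
$$T_0=\sigma_0,\quad T_j=\sigma_j-\sigma_{j-1},\qquad \widetilde T_0=\sigma_2,\quad\widetilde T_j=\sigma_{j+2}-\sigma_{j-2}\qquad(j\ge1).$$
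Note that $T_jg$ depends only on $g|_{D_j}$, and that $\widetilde T_jg=g$ on $D_j$.

\subsection{Stokes operators}

We use the following known results.
\begin{itemize}
\item[(S1)] The projection $\PP$ is bounded on $L^q_w(\Omega)$, and the dual of $L^q_{\sigma,w}(\Omega)$ is $L^{q'}_{\sigma,w'}(\Omega)$. The operator $A$, with domain $\{u\in H^{2,q}_w(\Omega)\cap L^q_{\sigma,w}(\Omega):u|_{\partial\Omega}=0\}$, is closed and has its spectrum in $[0,\infty)$ \cite{FS}.
\item[(S2)] On the unweighted spaces $L^r_\sigma(\Omega)$, $1<r<\infty$, the Stokes operator is sectorial and has a bounded $\mathscr H^\infty$-calculus of angle $0$. See \cite{NS} for $n\ge3$ and \cite{Ab} for $n=2$.
\item[(S3)] The Stokes operator $A_b$ on $L^q_\sigma(\Omega_{32})$ is invertible and has $BIP$. A field $g\in L^q_\sigma(\Omega_{32})$ lies in $\D(A_b^{s/2})$ if and only if its extension by zero is in $H^{s,q}(\IR^n)$, for $s\le1$, or $g\in H^{s,q}(\Omega_{32})$ with zero trace, for $1<s\le2$. The corresponding norms are equivalent \cite{Gi,Se}.
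\item[(S4)] Let $z\in H^1(\Omega_{2\rho})$, $\rho>1$, be a weak solution of the stationary Stokes system with force $k$ and $z|_{\partial\Omega}=0$. For $2\le r<\infty$,
$\|z\|_{H^{2,r}(\Omega_\rho)}\le C(\|k\|_{L^r(\Omega_{2\rho})}+\|\nabla z\|_{L^2(\Omega_{2\rho})})$, see \cite[Chapter IV]{Ga}.
\end{itemize}

\subsection{Stationary Stokes profiles}

The next lemma is essentially classical \cite{CF,Ga}. We prove it in the form needed.

\begin{lem}\label{far}
(i) Let $(z,p)$ solve the homogeneous Stokes system in $\{|x|>4\}$, with zero flux. Suppose that, near infinity, $z=O(|x|)$, or $\nabla z\in L^2$, or $\nabla^2z\in L^q_w$. Then $z=a+Mx+\Gamma(x)F+z'$ with $\operatorname{tr}M=0$. After adding a constant to $p$, we have for $|x|\ge16$
$$|F|+|x|^{n-1+m}|\nabla^mz'|+|x|^{n-1}|p|\le C_m\|z\|_{L^1(B_{16}\setminus B_4)}.$$

(ii) Let $k\in L^q(\Omega)$ vanish outside $B_4$. The Stokes problem in $\Omega$ with force $k$ and zero boundary values has a solution $z$ with $F=0$, $M=0$ and
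$$\|z\|_{H^{2,q}(\Omega_{32})}+\|\nabla^2z\|\lesssim\|k\|_{L^q}.$$
\end{lem}

\begin{proof}
(i) The field $z-\sigma_1z$ solves the Stokes system in $\IR^n$ with a force $k\in C_0^\infty(S_1)$. By interior estimates, $k$ and its derivatives are bounded by the $L^1$ norm above. The difference $z-\sigma_1z-\Gamma*k$ is a tempered entire solution, hence a polynomial, and each of the hypotheses forces it to be affine. Expanding $\Gamma*k$ gives the claim with $F=\int k$.

(ii) Let $z_1=A_b^{-1}\PP k$ be the solution on $\Omega_{32}$. Then $\sigma_2z_1$ solves the problem on $\Omega$ with force $k-k_1$, where $k_1\in C_0^\infty(S_2)$ is bounded by $C\|k\|_{L^q}$. Consider the Hilbert space of all solenoidal fields that vanish on $\partial\Omega$ and have gradient in $L^2(\Omega)$. It contains $z_2$ such that $\int\nabla z_2:\nabla\varphi=\int k_1\cdot\varphi$ for all its elements $\varphi$. Put $z=\sigma_2z_1+z_2$. The estimate follows from (S4), part (i) and $\langle x\rangle^{-n}\in L^q_w$. We have $M=0$ because $\nabla z_2\in L^2$. For a constant vector $c$, the test field $\varphi=c-\sigma_3c$ gives $F\cdot c=0$.
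\end{proof}

For a profile $U$ with coefficients $(F,M)$ put
$$|U|_j=h_j|F|+2^j|M| .$$
Further let $\delta_j=2^{j(2-n)}/h_j$, and let $\iota=1$ if $s\le1$ and $\iota=0$ if $s>1$.

\begin{lem}\label{prof}
(i) The map $U\mapsto(F,M)$ is a bijection from $\U$ onto the pairs with $\operatorname{tr}M=0$.

(ii) We have $\av_{S_j}U\simeq|U|_j$ and $\|U\|_{s,j}\simeq W_j|U|_j$. On $\Omega_{2^{j+5}}$,
$$|\nabla^mU|\le C_m\langle x\rangle^{-m}|U|_j,\qquad |P|\lesssim\langle x\rangle^{-1}|U|_j .$$

(iii) For $U\in\U$,
\begin{equation}\label{P1}
\eps_j(U)\lesssim2^{j(2-n)}W_j(|F|+|M|)+\iota\,2^jW_j|M| .
\end{equation}
For $U\in\U_0$ we have $\eps_j(U)\gtrsim2^{j(2-n)}W_j|F|$.

(iv) For each solenoidal affine field $\pi=c+Mx$ and each $j$, there is $U\in\U$ with $\|\pi-U\|_{s,j}\lesssim\delta_jW_j(|c|+|M|)$.
\end{lem}

\begin{proof}
(i) It suffices to consider real fields. If $M=0$, and if $n\ge3$ or $F=0$, integration by parts gives $\int_\Omega|\nabla U|^2=-a\cdot F$. Hence $(F,M)$ determines $U$. If $n\ge3$, so does $(a,M)$. Given $(F,M)$, the field $(I-\sigma_0)(Mx+\Gamma F)$ solves the Stokes system with a smooth force supported in $S_0$. Removing this force by Lemma \ref{far} (ii) yields a profile with the given coefficients.

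(ii) The upper bounds follow from Lemma \ref{far} (i), since $\U$ is finite dimensional. Let $j$ be large. If $n\ge3$, then on $S_j$
$$U=a+Mx+O\big(2^{-j}(|F|+|M|)\big),\qquad |F|\lesssim|a|+|M| .$$
If $n=2$, then on $S_j$
$$U=-\frac{j\log2}{4\pi}F+Mx+O(|F|+|M|).$$
In both cases $\av_{S_j}U\gtrsim|U|_j$. For the remaining $j$ we use that \emph{no nonzero profile is affine on an open subset of $\Omega$}. Indeed, profiles are analytic, and an affine field vanishing on $\partial\Omega$ is zero. The statement on $\|U\|_{s,j}$ now follows from \eqref{local}.

(iii) On $D_j$ the field $\Gamma F$ is $2^{j(2-n)}$ times a dilate of $\Gamma F$, up to a constant if $n=2$. Its distance from the affine fields, in the mean over $S_j$, is therefore comparable to $2^{j(2-n)}|F|$. The remainder $z'$ and its scaled derivatives are $O(2^{j(1-n)}(|F|+|M|))$. With \eqref{local} this gives both bounds for large $j$. Bounded $j$ are handled as in (ii).

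(iv) For bounded $j$ take $U=0$. Otherwise let $U^1$ have the coefficients $(0,M)$ and the constant term $a^1$, so that $|a^1|\lesssim|M|$. Add to it the profile in $\U_0$ that has constant term $c-a^1$ if $n\ge3$, and that has $F=-4\pi(c-a^1)/(j\log2)$ if $n=2$. Then apply \eqref{local}.
\end{proof}

Let $\Pi_jg\in\U$ be the profile whose restriction to $S_j$ is the $L^2(S_j)$-orthogonal projection of $g$ onto $\U|_{S_j}$. By Lemma \ref{prof} (ii), $\Pi_j$ extends to $L^1(S_j)$, and
\begin{equation}\label{Pi}
|\Pi_jg|_j\lesssim\av_{S_j}g\lesssim V_j^{-1}\|g\|_{L^q_w(S_j)} .
\end{equation}

\section{Main Results and Proofs}

\subsection{The stationary problem with weights}\label{S31}

We first compare the distances to profiles with the distances to polynomials.

\begin{lem}\label{comp}
Let $u\in\Z^s$, write $e_j=e_j(u)$ and $\eps_j=\eps_j(u)$, and let $(F_j,M_j)$ be the coefficients of $\Pi_ju$. Then
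\begin{gather}
\|u-\Pi_ju\|_{s,j}\simeq e_j,\qquad W_j|\Pi_ju-\Pi_{j+1}u|_j\lesssim e_j+e_{j+1},\label{c1}\\
e_j\lesssim\eps_j+\delta_jW_j\sum_{k\le j}\frac{\eps_k}{W_k},\label{c2}\\
\eps_j\lesssim e_j+2^{j(2-n)}W_j(|F_j|+|M_j|)+\iota\,2^jW_j|M_j| .\label{c3}
\end{gather}
If $u\in L^q_w$, then $F_j\to0$ and $M_j\to0$.
\end{lem}

\begin{proof}
By \eqref{local} and \eqref{Pi}, $\Pi_j$ is uniformly bounded in $\|\cdot\|_{s,j}$. This gives the first part of \eqref{c1}. The second follows by averaging over $S_j\subset D_j\cap D_{j+1}$. Estimate \eqref{c3} follows from \eqref{P1}, and the last assertion from \eqref{Pi}.

For \eqref{c2} let $\pi_j\in\mathcal P_s$ realize $\eps_j$. Testing $\dv(u-\pi_j)$ with a bump function in $S_j$ gives $2^jW_j|\dv\pi_j|\lesssim\eps_j$. After subtracting $\frac1n(\dv\pi_j)x$ we may assume that $\pi_j$ is solenoidal and $\|u-\pi_j\|_{s,j}\lesssim\eps_j$. The coefficients of $\pi_0$ are $O(\eps_0)$. For $s\le1$ this holds because $u=0$ on the obstacle, and for $s>1$ it follows from the trace theorem. Moreover,
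\begin{equation}\label{diffpi}
W_k\av_{S_k}(\pi_k-\pi_{k+1})\lesssim\eps_k+\eps_{k+1}.
\end{equation}
So the coefficients of $\pi_j$ are $O(\sum_{k\le j}\eps_k/W_k)$, and Lemma \ref{prof} (iv) gives \eqref{c2}.
\end{proof}

\begin{prop}\label{s2}
For each $u\in\D(A)$ there is $U\in\U$, depending linearly on $u$, such that
$$N_2(u)\lesssim\|\nabla^2(u-U)\|\lesssim\|Au\| .$$
In particular, $A$ is injective.
\end{prop}

\begin{proof}
Extend $f=Au$ by zero. By the weighted Calder\'on--Zygmund theorem and the density of $C^\infty_{0,\sigma}(\Omega)$, there is a solenoidal $v$ on $\IR^n$ with $-\Delta v=f$ and $\|\nabla^2v\|\lesssim\|f\|$. We subtract an affine field so that $v$ and $\nabla v$ have mean zero on $B_8$. Then $\|v\|_{H^{2,q}(B_8)}\lesssim\|f\|$. Let $z$ be given by Lemma \ref{far} (ii) for the force $-\Delta\sigma_0v$. The field $u^*=v-\sigma_0v+z$ solves the Stokes problem in $\Omega$ with force $f$, and $\|\nabla^2u^*\|\lesssim\|f\|$. By Lemma \ref{far} (i), $U=u-u^*$ is a profile.

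Now apply \eqref{c2} with $s=2$ to $u^*$, noting that $e_j(u)=e_j(u^*)$. We have $\eps_k(u^*)\lesssim\|\nabla^2u^*\|_{L^q_w(D_k)}$. Since $n\ge2$, \eqref{Aq} gives for $k\le j$
$$\frac{\delta_jW_j}{W_k}\le\frac{2^{-jn}V_j}{2^{-kn}V_k}\simeq\frac{V_k'}{V_j'}\lesssim2^{-\kappa(j-k)} .$$
Geometric summation yields $N_2(u)\lesssim\|\nabla^2u^*\|$. If $Au=0$, then $u\in\U\cap L^q_w$, and $u=0$ by \eqref{Pi}.
\end{proof}

\subsection{The $\mathscr H^\infty$-calculus}\label{S32}

For $n\ge3$ and power weights, the following auxiliary result is \cite[Theorem 1.1]{FT}. We need it for our larger class of weights and for $n=2$, so we include a proof.

\begin{prop}\label{Hinf}
The operator $A$ is sectorial and has a bounded $\mathscr H^\infty$-calculus of angle $0$. In particular, it has $BIP$.
\end{prop}

\begin{proof}
Let $f,g\in C^\infty_{0,\sigma}(\Omega)$, let $\lambda$ lie in a fixed sector $|\arg\lambda|\le\pi-\omega$ with $\omega>0$, and put $\mu=|\lambda|^{1/2}$. We use the bilinear pairing $\langle f,g\rangle=\int_\Omega f\cdot g$ and the $L^2$ resolvent $R=(\lambda+A)^{-1}$. Cutting off and using the whole space solution shows that $Rf$ and its derivatives are $O(|x|^{-n})$. So $Rf$ is also the resolvent of $f$ in $L^q_{\sigma,w}(\Omega)$.

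On $\IR^n$ put
$$v_f=(\lambda-\Delta)^{-1}f,\qquad b_f=\sigma_0v_f,\qquad k_f=(\lambda-\Delta)b_f .$$
Then $Rf=v_f-b_f+R\PP k_f$, and likewise for $g$. Since $v_g-b_g$ vanishes near the obstacle, $\langle k_f,v_g-b_g\rangle=\langle b_f,g-k_g\rangle$. By the symmetry of $R$,
$$d(\lambda):=\langle Rf,g\rangle-\langle v_f,g\rangle=\langle k_f,R\PP k_g\rangle-\langle b_f,k_g\rangle .$$
We claim that
\begin{equation}\label{d}
|d(\lambda)|\lesssim(1+|\lambda|)\,\|b_f\|_{H^{2,q}}\|b_g\|_{H^{2,q'}} .
\end{equation}
For $\mu\ge1$ this follows from (S2). For $\mu\le1$ we may assume by symmetry that $q'\ge2$. Put $z=R\PP k_g$. The energy estimate and Poincar\'e's inequality on $\Omega_4$ give $\|\nabla z\|_{L^2}\lesssim\|k_g\|_{L^2}$, and (S2) gives $\|\lambda z\|_{L^{q'}}\lesssim\|k_g\|_{L^{q'}}$. By (S4), $\|z\|_{L^{q'}(\Omega_4)}\lesssim\|k_g\|_{L^{q'}}$, and \eqref{d} follows.

\emph{Small $\lambda$.} Fix $0<\eta<\min(\kappa,1)$. The kernel of $(\lambda-\Delta)^{-1}$ is bounded by $C|x|^{2-n}\psi(\mu|x|)$, where $\psi(t)=t^{-\eta}e^{-ct}$. Put $\alpha_k=\|f\|_{L^q_w(D_k)}$ and $\alpha_l'=\|g\|_{L^{q'}_{w'}(D_l)}$. For $\mu\le1$, interior estimates and \eqref{avg} give, with a smaller $c$,
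$$\|b_f\|_{H^{2,q}}\lesssim\|f\|_{L^q(B_8)}+\|v_f\|_{L^1(B_8)}\lesssim\sum_k4^k\psi(2^k\mu)\frac{\alpha_k}{V_k}.$$
The same holds for $g$, with $\alpha_l'$ and $V_l'$. For $k\le l$,
$$\sup_{\mu>0}\mu^2\psi(2^k\mu)\psi(2^l\mu)+\int_0^\infty\psi(2^k\mu)\psi(2^l\mu)\,\mu\,{\rm d}\mu\lesssim2^{\eta(l-k)}4^{-l},$$
and $4^k/(V_kV_l')\lesssim V_k'/V_l'\lesssim2^{-\kappa(l-k)}$. The case $l\le k$ is symmetric. Hence, along every ray in the sector,
\begin{equation}\label{small}
\sup_{|\lambda|\le1}|\lambda d(\lambda)|+\int_{|\lambda|\le1}|d(\lambda)|\,|{\rm d}\lambda|\lesssim\sum_{k,l}2^{-(\kappa-\eta)|k-l|}\alpha_k\alpha_l'\lesssim\|f\|\,\|g\|' .
\end{equation}

\emph{Large $\lambda$.} For $\mu\ge1$, Mikhlin's theorem gives $\|b_f\|_{H^{2,q}}\lesssim\|f\|$. If $f=0$ on $B_{12}$, the exponential decay of the kernel improves this to $e^{-c\mu}\|f\|$. By \eqref{d}, the bound \eqref{small} therefore holds on the whole ray if $f$ or $g$ vanishes on $B_{12}$. For such pairs, comparison with the calculus of $-\Delta$ on $L^q_w(\IR^n)$ gives
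$$|\lambda\langle Rf,g\rangle|\lesssim\|f\|\,\|g\|',\qquad|\langle h(A)f,g\rangle|\lesssim\|h\|_\infty\|f\|\,\|g\|' .$$
Here $h$ is any bounded holomorphic function on a sector around $(0,\infty)$ with polynomial decay at $0$ and $\infty$.

For general $f$ write $f=\sigma_2f+(f-\sigma_2f)$, and likewise for $g$. The only pair not yet covered is $(\sigma_2f,\sigma_2g)$. It is supported in $B_{16}$, where $w\simeq1$, so (S2) applies to it. Density and (S1) complete the proof. The range of $A$ is dense because $A$ is injective and the space is reflexive.
\end{proof}

\subsection{A retraction for all exponents and weights}\label{S33}

Consider the space and the diagonal operator
$$Y=L^q_\sigma(\Omega_{32})\oplus\ell^q\big(\mathbb N;L^q_{\sigma,w}(\IR^n)\big),\qquad
L=(L_j)_{j\ge0},$$
where $L_0=A_b$ and $L_j=4^{-j}-\Delta$ for $j\ge1$. By (S3) and Mikhlin's theorem, $L$ is injective and sectorial and has $BIP$. For $u\in L^q_w(\Omega)$ with solenoidal extension by zero, and for $g=(g_j)\in Y$, we define
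\begin{align*}
\E u&=\big(\widetilde T_j(u-\Pi_ju)\big)_{j\ge0},\\
\R g&=\sum_{j\ge0}T_jg_j+\sum_{j\ge0}\sigma_j\Pi_j(g_{j+1}-g_j).
\end{align*}

\begin{lem}\label{E}
We have $\|\E u\|_Y\lesssim\|u\|$. For $0<s\le2$, $\E u\in\D(L^{s/2})$ if and only if $u\in\Z^s$ and $N_s(u)<\infty$. In that case $\|L^{s/2}\E u\|_Y\simeq N_s(u)$.
\end{lem}

\begin{proof}
Each $(\E u)_j$ is solenoidal. The first estimate follows from \eqref{Pi} and the bounded overlap of the supports. Since $(\E u)_j=u-\Pi_ju$ on $D_j$, we have $e_j(u)\lesssim\|L_j^{s/2}(\E u)_j\|$. For $j=0$ this uses (S3), which also yields the boundary condition.

Conversely, let $u\in\Z^s$. On the set where $\widetilde T_j$ acts,
$$u-\Pi_ju=\sum_{|k-j|\le3}\phi_k(u-\Pi_ku)+\sum_{|k-j|\le3}\phi_k(\Pi_ku-\Pi_ju).$$
By \eqref{c1}, Lemma \ref{prof} (ii) and the boundedness of the cut-off operators,
\begin{equation}\label{overlap}
\|L_j^{s/2}(\E u)_j\|\lesssim\sum_{|k-j|\le4}e_k(u).
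\end{equation}
For $j=0$ we used (S3) again, and that $w\simeq1$ on $B_{32}$.
\end{proof}

\begin{lem}\label{R}
The operator $\R:Y\to L^q_{\sigma,w}(\Omega)$ is bounded and maps $\D(L)$ into $\D(A)$, with $\|A\R g\|\lesssim\|Lg\|_Y$. Moreover, $\R\E u=u$.
\end{lem}

\begin{proof}
The fields $T_jg_j$ are solenoidal and have boundedly overlapping supports. They satisfy $\|T_jg_j\|\lesssim\|g_j\|$ and $\|\Delta T_jg_j\|\lesssim\|L_jg_j\|$. This takes care of the first sum in $\R g$.

For the second sum put $U_j=\Pi_j(g_{j+1}-g_j)$. By \eqref{Pi},
$$V_j|U_j|_j\lesssim\|g_j\|+\|g_{j+1}\| .$$
Lemma \ref{prof} (ii) gives $|\sigma_jU_j|\lesssim|U_j|_j\mathbf 1_{B_{2^{j+2}}}$. By \eqref{avg}, $\sum_j\sigma_jU_j$ converges in $L^q_{\sigma,w}(\Omega)$, and its norm is $\lesssim\|g\|_Y$.

Each $\sigma_jU_j$ lies in $\D(A)$. If $P_j$ is the pressure of $U_j$, then
$$A\sigma_jU_j=\PP r_j,\qquad r_j=-\Delta\sigma_jU_j+\nabla(\chi_jP_j).$$
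Because $U_j$ is a profile, $r_j$ \emph{vanishes outside} $S_j$. By Lemma \ref{prof} (ii),
$$\|r_j\|\lesssim4^{-j}V_j|U_j|_j\lesssim\|L_jg_j\|+\|L_{j+1}g_{j+1}\| .$$
The shells $S_j$ are disjoint, so $\|\sum_jr_j\|\lesssim\|Lg\|_Y$. Since $\PP$ is bounded and $A$ is closed, $\R g\in\D(A)$ and the estimate follows.

Finally let $g=\E u$. Then $T_jg_j=T_j(u-\Pi_ju)$ and $U_j=\Pi_ju-\Pi_{j+1}u$. Summation by parts gives
$$\sum_{j\le J}T_jg_j+\sum_{j<J}\sigma_jU_j=\sigma_J(u-\Pi_Ju).$$
By \eqref{Pi}, the distance from the right-hand side to $u$ is $\lesssim\|u\|_{L^q_w(|x|>2^J)}$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{E} and Proposition \ref{s2}, $\E$ maps $\D(A)$ into $\D(L)$, and $\|L\E u\|_Y\lesssim\|Au\|$. By Lemma \ref{R} and Proposition \ref{Hinf}, Lemma \ref{HK} applies to both $\E$ and $\R$. Since $\R\E=I$, we have $u\in\D(A^{s/2})$ if and only if $\E u\in\D(L^{s/2})$, and then
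$$\|A^{s/2}u\|=\|A^{s/2}\R\E u\|\lesssim\|L^{s/2}\E u\|_Y\lesssim\|A^{s/2}u\| .$$
Lemma \ref{E} now gives the first assertion.

Every class in $\{u\in\Z^s:N_s(u)<\infty\}/\U$ has exactly one representative with $\Pi_0u=0$. For this representative \eqref{c1} gives $\|u\|_{s,j}\le C_jN_s(u)$. So $N_s$ is a norm on the quotient, and the quotient is complete by local convergence and Fatou's lemma.

It remains to prove density. Let $N_s(u)<\infty$ and put $u_J=\sigma_J(u-\Pi_Ju)$, which lies in $\D(A^{s/2})$ by the first assertion. Then $e_j(u-u_J)=0$ for $j\le J-2$, and $e_j(u-u_J)=e_j(u)$ for $j\ge J+2$. For $|j-J|\le1$, the argument for \eqref{overlap} gives $e_j(u-u_J)\lesssim\sum_{|k-J|\le4}e_k(u)$. Hence $N_s(u-u_J)\to0$.
\end{proof}

\subsection{Comparison with homogeneous Sobolev norms}\label{S34}

Truncated profiles serve as test fields. Let $U\in\U$, and let $(t_j)$ be a finite nonnegative sequence. On $D_k$ we have $\sigma_jU=U$ for $j\ge k+2$ and $\sigma_jU=0$ for $j\le k-2$. Theorem \ref{main} therefore gives
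\begin{equation}\label{test}
\Big\|A^{s/2}\sum_jt_j\sigma_jU\Big\|\lesssim\big\|(t_jW_j|U|_j)\big\|_{\ell^q}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{riesz}]
Put $a_k=2^{k(2-n)}W_k$ and $b_j=h_jW_j$. By Muckenhoupt's theorem \cite{Mu}, \eqref{cond} is equivalent to the Hardy inequality
\begin{equation}\label{hardy}
\Big\|\Big(a_k\sum_{j\ge k}y_j\Big)\Big\|_{\ell^q}\lesssim\|(b_jy_j)\|_{\ell^q},\qquad y_j\ge0 .
\end{equation}

Assume \eqref{cond}, and let $u\in\D(A^{s/2})$. Since $F_j,M_j\to0$ and $h_j\le2^j$, \eqref{c1} gives
\begin{equation}\label{above}
|F_k|+|M_k|\lesssim\sum_{j\ge k}\frac{e_j+e_{j+1}}{b_j},\qquad
|M_k|\lesssim\sum_{j\ge k}\frac{e_j+e_{j+1}}{2^jW_j}.
\end{equation}
We insert this into \eqref{c3}. The middle term is controlled by \eqref{hardy}. The last term occurs only for $s\le1$. In that case $2^jW_j$ grows geometrically, and geometric summation applies. Thus $\|(\eps_j(u))\|_{\ell^q}\lesssim N_s(u)$, and we conclude by Lemma \ref{dyadic} and Theorem \ref{main}.

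Conversely, assume the inequality. Fix $U\in\U_0$ with $|F|=1$, and let $u=\sum_{j\ge m+2}t_j\sigma_jU$. On $D_k$ with $k\le m$ we have $u=(\sum_jt_j)U$. Lemma \ref{dyadic}, Lemma \ref{prof} (iii) and \eqref{test} give
$$\Big(\sum_{k\le m}a_k^q\Big)^{1/q}\sum_jt_j\lesssim\|(b_jt_j)\|_{\ell^q}.$$
Optimizing over $(t_j)$ yields \eqref{cond} with the second sum starting at $m+2$. The two missing terms are harmless, because $b_j\simeq b_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{power}]
Now $W_j\simeq2^{j(\beta-s)}$. By Theorem \ref{main} and Lemma \ref{dyadic}, we have to compare $N_s(u)$ with $\inf_{U\in\V}\|(\eps_j(u-U))\|_{\ell^q}$.

\emph{Case 1: $\V=\{0\}$.} If $s<\beta$, the two factors in \eqref{cond} are $O(2^{m(\beta-s)})$ and $O(2^{-m(\beta-s)})$. If $n=2$ and $s=\beta$, they are $O((1+m)^{1/q})$ and $O((1+m)^{-1/q})$. So Theorem \ref{riesz} gives one inequality.

We prove the other. If $n=2$ and $s=\beta$, then \eqref{c2} reads $e_j\lesssim\eps_j+\frac1{1+j}\sum_{k\le j}\eps_k$, and the classical Hardy inequality applies. Let $s<\beta$, and let $\pi_j$ realize $\eps_j(u)$. Then $\av_{S_j}\pi_j\to0$, because $u\in L^q_w$ and $W_j\to\infty$. Summing \eqref{diffpi} from infinity, we get
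$$e_j\le\|u\|_{s,j}\lesssim\sum_{k\ge j}\frac{W_j}{W_k}\,\eps_k ,$$
and geometric summation applies.

\emph{Case 2: $\V\ne\{0\}$.} Then $\gamma=n-2+s-\beta>0$, and
\begin{equation}\label{below}
2^{j(2-n)}W_j/W_k\lesssim2^{-\gamma(j-k)},\qquad k\le j .
\end{equation}
For every $U\in\U$, \eqref{c2} and \eqref{below} give $N_s(u)=N_s(u-U)\lesssim\|(\eps_j(u-U))\|_{\ell^q}$.

For the opposite inequality we sum \eqref{c1} from $0$ and obtain
$$|F_j-F_0|+|M_j-M_0|\lesssim\sum_{k\le j}\frac{e_k}{W_k}.$$
If $s\ge\beta+1$, take $U=\Pi_0u$. Here $\iota=0$, so \eqref{c3} for $u-U$ and \eqref{below} give $\|(\eps_j(u-U))\|_{\ell^q}\lesssim N_s(u)$. If $s<\beta+1$, let $U\in\U_0$ have the coefficients $(F_0,0)$. Then $\Pi_j(u-U)$ has the coefficients $(F_j-F_0,M_j)$. The terms with $F_j-F_0$ in \eqref{c3} are estimated as before. Since $2^jW_j$ grows geometrically, the second estimate in \eqref{above} gives $\|(2^jW_j|M_j|)\|_{\ell^q}\lesssim N_s(u)$. This proves \eqref{quot}.

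\emph{Minimality.} For $U\in\V$ the sequence $W_j|U|_j$ is bounded. By \eqref{test}, the fields
\begin{equation}\label{um}
u_m=\frac1m\sum_{m\le j<2m}\sigma_jU\quad\text{satisfy}\quad u_m=U\text{ on }\Omega_{2^m},\qquad\|A^{s/2}u_m\|\lesssim m^{-1/q'} .
\end{equation}
Suppose that \eqref{quot} holds with a subspace $\V'$ in place of $\V$. Letting $m\to\infty$, we get $\eps_1(U-U')=0$ for some $U'\in\V'$. The profile $U-U'$ is then affine on $D_1$, hence zero. So $U\in\V'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{giga}]
The proofs of Theorems \ref{main}, \ref{power} and \ref{riesz} apply to $-\Delta_D$, for which the counterparts of (S1)--(S4) are classical. One drops the pressure and all conditions on divergence and flux, and replaces $\sigma_j$ by multiplication with $\chi_j$ and $\Gamma$ by the Newton kernel. The profiles become the harmonic fields of at most linear growth that vanish on $\partial\Omega$. Hence, if $\V=\{0\}$, both norms are equivalent to $\|u\|_{\Hs}$.

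If $\V\ne\{0\}$, take $0\ne U\in\U_0$ and $u_m$ as in \eqref{um}. If $\|(-\Delta_D)^{s/2}u_m\|$ tended to zero, Theorem \ref{main} for $-\Delta_D$ would show that $U$ is harmonic on every $D_j$, $j\ge1$. This is impossible, since $F\ne0$ and the pressure of $\Gamma F$ is not constant.

Finally let $s<\beta$ and $N_s(u)<\infty$. By \eqref{c1} the profiles $\Pi_ju$ converge. After subtracting their limit from $u$, we have $\|u\|_{s,j}\lesssim\sum_{k\ge j}(W_j/W_k)e_k(u)$. No nonzero profile has $(\|U\|_{s,j})\in\ell^q$. Hence
$$\widehat\D(A^{s/2})=\{u\in\Z^s:(\|u\|_{s,j})\in\ell^q\}.$$
For $-\Delta_D$ the same formula holds without the divergence condition.
\end{proof}

The following example shows that \eqref{quot} does not extend to general weights, whichever subspace of $\U$ is used.

\begin{prop}\label{example}
Let $n\ge3$, $1<q<\infty$ and $0<s<2$. There are a radial weight $w\in\mathscr A_q$ and fields $u_m\in C^\infty_{0,\sigma}(\Omega)$ such that $\|u_m\|_{\Hs}$ is bounded and $\|A^{s/2}u_m\|\to\infty$.
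\end{prop}

\begin{proof}
Fix $0<\eta<\min(s,2-s)$. Let $v_0=1$ and $v_{j+1}/v_j\in\{2^\eta,2^{n-\eta}\}$. Put $w=1$ on $B_1$ and $w=2^{-jn}v_j^q$ for $2^j\le|x|<2^{j+1}$. Both $v_j$ and $2^{jn}/v_j$ grow geometrically. So $V_j\simeq v_j$, and the $\mathscr A_q$ condition holds on balls centered at $0$. Since $w$ is essentially constant on dyadic annuli, the condition holds on all balls.

At each step we may let $2^{-js}v_j\simeq W_j$ decrease by the factor $2^{\eta-s}$ or increase by the factor $2^{n-\eta-s}$. Since $n-\eta-s>n-2$, we can arrange successive triples $j_1<j_2<j_3$, with gaps at least $4$, such that the $m$-th triple satisfies
$$W_{j_1}\simeq W_{j_3}\simeq1,\qquad2^{j_2(2-n)}W_{j_2}\ge m .$$
Let $c$ be a unit vector and $u_m=(\sigma_{j_3}-\sigma_{j_1})c$. This field is constant on $D_j$ unless $j$ is within distance $1$ of $j_1$ or $j_3$. Hence $\|u_m\|_{\Hs}\lesssim1$.

On $D_{j_2}$ we have $u_m=c$. For large $j$ and every $U\in\U$, the expansion of $U$ gives
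$$\av_{S_j}(c-U)\gtrsim|c-a|+2^j|M|+2^{j(2-n)}|F|\gtrsim2^{j(2-n)},$$
because $|a|\lesssim|F|+|M|$. By \eqref{local} and Theorem \ref{main}, $\|A^{s/2}u_m\|\gtrsim e_{j_2}(u_m)\gtrsim m$.
\end{proof}

\subsection{Applications}\label{S35}

Once a profile is subtracted, the instationary Stokes system obeys the estimates of the whole space for all admissible exponents.

\begin{cor}
(i) In the setting of Theorem \ref{power}, for $f\in L^q_{\sigma,w}(\Omega)$ and $t>0$ there is $U(t)\in\V$ such that
$$\|e^{-tA}f-U(t)\|_{\Hs}\le Ct^{-s/2}\|f\| .$$

(ii) Let $w$ be any of our weights, let $1<p<\infty$, and let $f\in L^p(\IR_+;L^q_{\sigma,w}(\Omega))$. For the solution of $u_t+Au=f$, $u(0)=0$, there is a measurable $U:\IR_+\to\U$ such that
$$\|u_t\|_{L^p(\IR_+;L^q_w)}+\|\nabla^2(u-U)\|_{L^p(\IR_+;L^q_w)}\le C\|f\|_{L^p(\IR_+;L^q_w)} .$$
This estimate holds with $U=0$ for all $f$ if and only if $n\ge3$ and $\sum_j(4^j/V_j)^{q'}<\infty$.
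\end{cor}

\begin{proof}
Part (i) follows from \eqref{quot} and the bound $\|A^{s/2}e^{-tA}\|\le Ct^{-s/2}$.

By Proposition \ref{Hinf}, $A$ has $BIP$ with angle $0$ on a UMD space. Hence it has maximal $L^p$-regularity on $\IR_+$ \cite{DHP}, and Proposition \ref{s2} gives the estimate in (ii). It holds with $U=0$ if and only if $\|\nabla^2u_0\|\lesssim\|Au_0\|$ on $\D(A)$. For the necessity, take $u(t)=\varphi(t/T)u_0$ with $\varphi\in C_0^\infty(0,1)$ and let $T\to\infty$. For $s=2$ the first factor in \eqref{cond} is comparable to $1$ by \eqref{Aq}. So \eqref{cond} reduces to $\sum_j(4^j/(h_jV_j))^{q'}<\infty$. If $n=2$, this series diverges, because $4^j/V_j\simeq V_j'$ grows geometrically.
\end{proof}

\end{document}
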